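\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheoremstyle{ital}{6pt}{6pt}{\itshape}{}{\bfseries}{.}{.5em}
 {(\thmnumber{#2})\enspace\thmname{#1}\thmnote{ {\rm(#3)}}}
\newtheoremstyle{rom}{6pt}{6pt}{}{}{\bfseries}{.}{.5em}
 {(\thmnumber{#2})\enspace\thmname{#1}\thmnote{ {\rm(#3)}}}
\theoremstyle{ital}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{rom}
\newtheorem{setup}[subsection]{Setup}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\let\bb\mathbb \let\mb\mathbf \let\mc\mathcal
\newcommand{\m}{\mathfrak m}
\newcommand{\FP}{\bb F\Psi}
\newcommand{\HP}{\bb H\Psi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\ev}{ev}
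\DeclareMathOperator{\inn}{in}

\title{Compressed algebras of arbitrary socle type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleiman and Kleppe gave charts in affine space for the locus of recursively
compressed algebras of permissible socle type. Here such charts are given
for the whole compressed locus, over any Noetherian base, and without their
auxiliary hypotheses on the ambient algebra and module. Then permissibility
is examined. In at most two variables over an infinite field, it is
unnecessary. In each number of variables from three on, the compressed loci
of arbitrary socle type satisfy Murphy's law: they exhibit every singularity
type over the integers, nilpotents included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with the history of the problem, then state the results and
indicate how they are proved.

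Let $P$ be a polynomial ring in $r$ variables over a field. An Artinian
quotient supported at the origin has a \emph{socle type} $\mb t$, the
Hilbert function of its socle. It is \emph{compressed} if no quotient of
that socle type is longer. In 1984, extending his work with Emsalem
\cite{IE}, Iarrobino \cite{I84} found the Hilbert function $\mb h^{\rm I}$
of the compressed quotients when $\mb t$ satisfies a numerical condition,
called permissibility, and he described their parameter spaces. Fr\"oberg
and Laksov \cite{FL} gave a second proof of existence. In 2003, Zanello
\cite{Z} took up the Hilbert functions for the remaining socle types.

In 2022, Kleiman and Kleppe \cite{KK} put the geometry on a functorial
footing. They worked over a Noetherian ring $k$, with quotients of a graded
module $B$ over a graded algebra $A$. They constructed schemes
$\FP^{\mb h,\mb t}$ and $\HP^{\mb h,\mb t}$ of filtered and of homogeneous
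quotients with Hilbert function $\mb h$ and socle type $\mb t$. Call a
$k$-scheme \emph{uniformly rational} (of dimension $N$) if each point has a
neighborhood isomorphic to an open subscheme of an affine space
($\bb A^N_k$). Their main theorem \cite[(9.3), (10.12)]{KK} says that, for
permissible $\mb t$, the \emph{recursively} compressed quotients form
uniformly rational schemes. In the filtered case, it assumes that $A$ has
enough ``integrity'' and that the dual of $B$ is ``stable.'' Not every
compressed quotient is recursively compressed \cite[(9.5)]{KK}.

We remove the recursion and the two auxiliary hypotheses, and we determine
for which $r$ permissibility can be removed too. Recall that a
\emph{singularity type} is a class of pointed schemes of finite type over
$\bb Z$ under the equivalence relation generated by smooth pointed maps. A
collection of schemes satisfies \emph{Murphy's law} if every type occurs on
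one of them \cite{V}.

\begin{theorem}\label{main}
{\rm(1)} For any $k$, $A$, $B$ and any permissible $\mb t$, the whole
schemes $\FP^{\mb h^{\rm I},\mb t}$ and $\HP^{\mb h^{\rm I},\mb t}$ are
uniformly rational, of the dimensions $\mb F$ and $\mb H$ in \eqref{dims}.

{\rm(2)} Let $A=B=P$ with $r\le2$, over an infinite field. Then
$\FP^{\mb h,\mb t}$ and $\HP^{\mb h,\mb t}$ are uniformly rational for all
$\mb h$ and $\mb t$.

{\rm(3)} Let $A=B=P$ with any fixed $r\ge3$, over $\bb Z$. Consider the
pairs $(\mb h,\mb t)$ such that, over every field, every quotient of socle
type $\mb t$ has Hilbert function $\mb h$, and so is compressed. Their
schemes $\FP^{\mb h,\mb t}$ satisfy Murphy's law. If $r\ge4$, so do their
schemes $\HP^{\mb h,\mb t}$.
\end{theorem}

For $r=3$, we show that the homogeneous compressed locus can be reducible
and singular, but we do not decide whether these loci satisfy Murphy's law.
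So over an infinite field, in both the filtered and the homogeneous case,
the conclusion of \cite{KK} holds for all socle types exactly when $r\le2$.

Part (1) follows from \eqref{thChart}, which also covers maximal Hilbert
functions below Iarrobino's bound. Its charts come from normalizing
generators of the dual module against a fixed complement. That device is
used in \cite[(10.6)]{KK} on the fibers of the retraction to the homogeneous
locus; we apply it to the entire scheme.

Part (2) is close to known results, and is included to fix the threshold.
In two variables, the Hilbert function strata were treated by Brian\c con
\cite{Br} and Iarrobino \cite{I77}, and the graded Betti strata by Iarrobino
\cite{I05} and by Conca and Valla \cite{CV}. Our proof is an induction by
basic double links.

Part (3) is the hardest. Following Vakil \cite{V}, we start from Mn\"ev's
universality theorem, in the form proved by Lee and Vakil \cite{LV}. The
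closest earlier results are due to Erman \cite{Er} and Jelisiejew
\cite{J20}. Erman proved Murphy's law for Hilbert function strata by
truncating the ideals of Vakil's surfaces, and Jelisiejew proved it up to
retraction for the Hilbert scheme of points of $\bb A^{16}$. Neither result
concerns maximal length or reaches three variables.

We too truncate. Using the theorems of Macaulay and Gotzmann, we show that
every flag Hilbert scheme of $\bb P^{r-1}$ is a homogeneous compressed
locus. The filtered locus then parameterizes certain subschemes of the
blowup of $\bb A^r$ at the origin. For $r\ge4$, flags of unions of lines
finish the proof. For $r=3$, we need a thick point on the blowup that forces
a plane curve to keep a multiple point. A general Gorenstein point of large
odd socle degree does so. The proof is a variant of the method of small
tangent spaces \cite{IE,J19}, and rests on a property of orthogonal
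polynomials in two variables.

Section 2 constructs the charts and proves (1). Section 3 proves (2).
Section 4 relates socle types to flags. Section 5 produces the thick point,
and Section 6 proves (3).

\section{Maximal Quotients}

\begin{setup}\label{se2}
Fix a Noetherian ring $k$, a finitely generated graded algebra
$A=\bigoplus_{p\ge0}A_p$ with $A_0=k$, and a finitely generated graded
$A$-module $B=\bigoplus_{p\ge0}B_p$. Assume $A_p$ and $B_p$ are locally free
of ranks $\mb a(p)$ and $\mb b(p)$. Set $\m:=A_{>0}$. The letter $K$ denotes
a Noetherian $k$-algebra; we often omit the subscript for base change.

Set $B^\dagger:=\bigoplus B_p^*$. Unlike \cite{KK}, we give $B_p^*$ degree
$p$, so $\m$ lowers degrees. For a submodule $D\subset B^\dagger_K$, let
$G_pD$ be the image of $D\cap B^\dagger_{\le p}$ in $B_p^*$.

Fix functions $0\le\mb t\le\mb h\le\mb b$, with $\mb h$ of finite support.
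By \cite[(3.5), (6.2), (6.3), (6.7)]{KK}, there are the following schemes.
The $K$-points of $\FP^{\mb h}$ are the $A_K$-submodules
$D\subset B_K^\dagger$ such that each $G_pD$ is a direct summand of rank
$\mb h(p)$. The corresponding quotient is $D^*=B_K/I$ with $I:=D^\perp$. The
subscheme $\FP^{\mb h,\mb t}$ is defined by requiring each
$G_pD/G_p(\m D)$ to be locally free of rank $\mb t(p)$; equivalently, $\m D$
is a point of $\FP^{\mb h-\mb t}$. The homogeneous $D$ form the closed
subschemes $\HP^{\mb h}$ and $\HP^{\mb h,\mb t}$, and
$D\mapsto GD:=\bigoplus G_pD$ is a retraction $\FP^{\mb h}\to\HP^{\mb h}$.
Set
\begin{equation}\label{dims}
 \mb H:=\sum_p\mb t(p)\bigl(\mb b(p)-\mb h(p)\bigr),\qquad
 \mb F:=\sum_p\mb t(p)\sum_{q\le p}\bigl(\mb b(q)-\mb h(q)\bigr).
\end{equation}
\end{setup}

\begin{definition}
Let $d_1,\dots,d_m$ be a list in which each $p$ occurs $\mb t(p)$ times. A
\emph{sequence} over $K$ is an $f=(f_i)$ with
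$f_i\in(B_K^\dagger)_{\le d_i}$; it is \emph{homogeneous} if
$f_i\in(B_K^\dagger)_{d_i}$. Set $D_f:=\sum A_Kf_i$. Say that a submodule of
a projective module $N$ has \emph{rank at most} $n$ if any $n+1$ of its
elements have product $0$ in $\bigwedge^{n+1}N$.

Call $\mb h$ a \emph{filtered ceiling} for $\mb t$ if, for all $K$, $f$,
$p$, the image of $\m D_f$ in $B^\dagger/B^\dagger_{<p}$ has rank at most
$\sum_{q\ge p}(\mb h(q)-\mb t(q))$. Call $\mb h$ a \emph{homogeneous
ceiling} if, for all $K$, all homogeneous $f$, and all $p$, the submodule
$(\m D_f)_p$ of $B_p^*$ has rank at most $\mb h(p)-\mb t(p)$.
\end{definition}

\begin{theorem}\label{thChart}
{\rm(1)} If $\mb h$ is a filtered ceiling, then $\FP^{\mb h,\mb t}$ is open
in $\FP^{\mb h}$, and is uniformly rational of dimension $\mb F$.

{\rm(2)} If $\mb h$ is a homogeneous ceiling, then $\HP^{\mb h,\mb t}$ is
open in $\HP^{\mb h}$, and is uniformly rational of dimension $\mb H$.

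{\rm(3)} If $\mb h$ is a filtered ceiling, then the preimage of
$\HP^{\mb h,\mb t}$ under the retraction is open in $\FP^{\mb h,\mb t}$, and
is a Zariski locally trivial bundle with fiber $\bb A^{\mb F-\mb H}$.
\end{theorem}

\begin{proof}
We use one fact from linear algebra. Let $M\subset N$ have rank at most $n$,
and let $\rho\colon N\to K^n$ carry $M$ onto $K^n$. Then $\rho$ is injective
on $M$. Indeed, lift the basis to $v_1,\dots,v_n\in M$. Then
$N=\ker\rho\oplus\bigoplus Kv_i$. So if $v\in M\cap\ker\rho$, the equation
$v\wedge v_1\wedge\dots\wedge v_n=0$ forces $v=0$.

\textbf{For (1),} fix a point $D^0$ of $\FP^{\mb h,\mb t}$. Only finitely
many $B_p^*$ matter; localize $k$ so that they have bases. Divide each basis
into two parts, spanning $U_p$ and $W_p$, so that the projection $\pi$ onto
$U:=\bigoplus U_p$ along $W:=\bigoplus W_p$ carries each $G_pD^0$
isomorphically onto $U_p$. The same holds for all $D$ in an open subscheme
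of $\FP^{\mb h}$, and there $\pi\colon D\to U$ has a filtered inverse
$\sigma_D$.

Among the basis vectors of $U_p$, choose $\mb t(p)$ whose images under
$\sigma_{D^0}$ give a basis of $G_pD^0/G_p(\m D^0)$. Call the chosen vectors
$e_1,\dots,e_m$, with $e_i\in U_{d_i}$. Let $U'$ be spanned by the other
basis vectors of $U$, and let $\pi'\colon B^\dagger\to U'$ be the coordinate
projection. Let $\Omega$ be the open subscheme of those $D$ that are
generated by the $\sigma_D(e_i)$. By Nakayama's lemma, $D^0\in\Omega$.

The sequences with $f_i\in e_i+W_{\le d_i}$ form an affine space
$\bb A^{\mb F}_k$. Let $\Omega'$ be its open subscheme where
$\pi'(\m D_f)=U'$. Since $\pi'(\sigma_D(e_i))=0$, the rule
$D\mapsto(\sigma_D(e_i))$ maps $\Omega$ to $\Omega'$.

Conversely, take $f\in\Omega'(K)$. Apply the fact above to the image of
$\m D_f$ in $B^\dagger/B^\dagger_{<p}$. It yields
\begin{equation}\label{strict}
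 v'\in\m D_f\text{ and }\pi'(v')\in U'_{<p}\quad\text{imply}\quad
 v'\in B^\dagger_{<p}.
\end{equation}
Now let $v=v'+\sum c_if_i$ with $v'\in\m D_f$ and $c_i\in K$, and suppose
$\pi(v)\in U_{<p}$. Then $v'\in B^\dagger_{<p}$ by \eqref{strict}. Hence
$c_i=0$ whenever $d_i\ge p$, and so $v\in B^\dagger_{<p}$. Also
$\pi(D_f)=U$. Therefore $\pi$ and $\pi'$ induce isomorphisms
$G_pD_f\to U_p$ and $G_p(\m D_f)\to U'_p$. So $D_f$ is a $K$-point of both
$\FP^{\mb h,\mb t}$ and $\Omega$, and $\sigma_{D_f}(e_i)=f_i$. We conclude
that $\Omega\cong\Omega'$ and $\Omega\subset\FP^{\mb h,\mb t}$.

\textbf{For (2),} repeat the argument with $f_i\in e_i+W_{d_i}$, applying
the fact to $(\m D_f)_p$.

\textbf{For (3),} note that $\Omega_0:=\Omega\cap\HP^{\mb h}$ corresponds to
the scheme $\Omega'_0$ of homogeneous sequences in $\Omega'$. If
$GD\in\Omega_0$, then $D\in\Omega$, and $\sigma_D(e_i)$ has leading form
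$\sigma_{GD}(e_i)$. Conversely, suppose $f\in\bb A^{\mb F}(K)$ has its
sequence $f^0$ of leading forms in $\Omega'_0$. Then $f\in\Omega'$, as
$\m D_{f^0}\subset G(\m D_f)$. Moreover $D_{f^0}\subset GD_f$, with equality
as both map isomorphically onto $U$. So the preimage of $\Omega_0$ is
$\Omega_0\times\bb A^{\mb F-\mb H}$.
\end{proof}

\begin{corollary}\label{coPerm}
{\rm(1)} Set $\mb g(p):=\sum_q\mb t(q)\mb a(q-p)$ and
$\mb h^{\rm I}:=\min\{\mb g,\mb b\}$. If $\mb t$ is permissible, then
$\mb h^{\rm I}$ is a ceiling of both kinds. Hence \eqref{main}{\rm(1)} holds.

{\rm(2)} Let $k$ be a domain, $\mb t$ any socle type, and $f$ the generic
sequence (respectively, the generic homogeneous sequence). If $D_f^*$ has
socle type $\mb t$, then its Hilbert function is a filtered (respectively,
homogeneous) ceiling.
\end{corollary}

\begin{proof}
\textbf{For (1),} we need only this consequence of permissibility
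\cite[(8.4), (8.5)]{KK}: for some $c$, we have $\mb h^{\rm I}=\mb g$ in
degrees at least $c$, while $\mb t=0$ and $\mb h^{\rm I}=\mb b$ in degrees
below $c$. Modulo $B^\dagger_{<p}$, the module $\m D_f$ lies in
\[
 \sum_{q\ge\max\{p,c\}}\ \sum_{d_i>q}A_{d_i-q}f_i\ +\sum_{p\le q<c}B_q^*.
\]
This sum is locally generated by
$\sum_{q\ge p}(\mb h^{\rm I}(q)-\mb t(q))$ elements. For homogeneous $f$,
make the same count in each degree.

\textbf{For (2),} note that each rank condition says that certain minors
vanish on the affine space of sequences. That space is integral, and they
vanish at its generic point.
\end{proof}

\begin{example}
A homogeneous ceiling does not control the filtered locus. Let $k$ be a
field, and $A=B=k[x,y]/(y^2,x^3y)$. Take $\mb t=(0,0,0,0,1)$ and
$\mb h=(1,1,1,1,1)$. As $A_4=kx^4$, the function $\mb h$ is a homogeneous
ceiling, and $\HP^{\mb h,\mb t}$ is a point. But $\FP^{\mb h,\mb t}$
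consists of the ideals $(y-c_2x^2-c_3x^3-c_4x^4,\,x^5)$ with $c_2^2=0$, so
it is nowhere reduced.
\end{example}

\section{Two Variables}

\begin{setup}\label{se3}
From now on, $A=B=P:=k[x_1,\dots,x_r]$ with the standard grading. We often
name a point by its ideal. So a $K$-point of $\FP^{\mb h}$ is an ideal
$I\subset P_K$, containing a power of $\m$, with each $P_K/(I+\m^{p+1})$
locally free of rank $\sum_{q\le p}\mb h(q)$. Equivalently, each piece
$\inn(I)_p$ of its ideal of initial forms is a direct summand of corank
$\mb h(p)$.

Let $\bb N^{\mb h,\mb j}\subset\FP^{\mb h}\times\FP^{\mb j}$ be the closed
subscheme of pairs with $\m J\subset I\subset J$. By \eqref{se2} and
Nakayama's lemma, $\FP^{\mb h,\mb t}$ is the open subscheme of
$\bb N^{\mb h,\mb h-\mb t}$ where $\m I^\perp=J^\perp$; that is, where
$J=(I:\m)$ over the residue field. The same goes for homogeneous ideals.
\end{setup}

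\begin{proposition}
If $k$ is an infinite field and $r\le2$, then every $\bb N^{\mb h,\mb j}$ is
uniformly rational, and so is its homogeneous analogue. Hence
\eqref{main}{\rm(2)} holds.
\end{proposition}

\begin{proof}
If $r=1$ or $\mb h=0$, the scheme is empty or a reduced point. So let
$P=k[x,y]$, and induct on $\sum\mb h(p)$. Assume the scheme is nonempty. Let
$\nu$ and $\mu$ be the orders of $I$ and $J$. They are determined by $\mb h$
and $\mb j$, and $\mu$ is $\nu$ or $\nu-1$. Let $\bb N_x$ be the open
subscheme where $I+(x)=(x,y^\nu)$ and $J+(x)=(x,y^\mu)$. As $k$ is infinite,
its translates under $\mathrm{GL}_2(k)$ cover $\bb N^{\mb h,\mb j}$.

The ideals $I\subset\m^\nu$ with $I+(x)=(x,y^\nu)$ are those of the form
$I=(f)+xI'$, where $I'\subset\m^{\nu-1}$ and $f\in I'\cap\m^\nu$ and
$f\equiv y^\nu\bmod x$. Then $I'=(I:x)$, and
\[
 0\to P_K/(I'+\m^p)\xrightarrow{\ x\ }P_K/(I+\m^{p+1})\to
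 K[y]/(y^\nu,y^{p+1})\to0
\]
is exact. To check injectivity, write $xa\equiv cf+xi\bmod\m^{p+1}$ with
$c\in K[y]$ and $i\in I'$. Setting $x=0$ gives $cy^\nu\in\m^{p+1}$. So
$cf\in\m^{p+1}$, and $a-i\in\m^p$.

Hence $I$ is a point of $\FP^{\mb h}$ iff $I'$ is a point of $\FP^{\mb h'}$,
for a function $\mb h'$ depending only on $\mb h$; and likewise for $J$ and
$J':=(J:x)$. We obtain a map $\bb N_x\to\bb N^{\mb h',\mb j'}$.

Given a $K$-point $(I',J')$ of the target, set $M:=I'\cap\m^\mu$. Set
$L:=I'$ if $\mu=\nu$, and $L:=J'$ otherwise. The pairs over $(I',J')$ are
exactly
\[
 I=(y^{\nu-\mu}g)+xI',\quad J=(g)+xJ'\qquad
 \text{with } g\in M \text{ and } g\equiv y^\mu\bmod x.
\]
Indeed, if $\mu=\nu$, take $g\in I$; otherwise, take $g\in J$, and note that
$xg,yg\in I$. Two elements $g$ give the same pair iff they agree modulo
$xL$.

The $K$-modules $P_K/M$ and $P_K/xL$ are projective. So $M/xL$ is
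projective, and commutes with base change. Set $x=0$ to get a map
$M/xL\to y^\mu K[y]$. Its cokernel is finitely generated, so it is
surjective over an open subscheme of $\bb N^{\mb h',\mb j'}$. There its
kernel is a vector bundle, and $\bb N_x$ is the preimage of $y^\mu$, a
torsor under that bundle. Induction finishes the proof. In the homogeneous
case, use the part of $M/xL$ of degree $\mu$.
\end{proof}

\section{Socle Types of Flags}

\begin{setup}\label{se4}
Take $k:=\bb Z$ and $E:=\bb P^{r-1}$. For $Z\subset E_K$, set
$I(Z)_p:=H^0(\mc I_Z(p))$. We use two classical results.

Macaulay's theorem \cite[Thm.~4.2.10]{BH} provides, for $p\ge1$, a strictly
increasing function $a\mapsto a^{\langle p\rangle}$ such that
$\dim C_{p+1}\le(\dim C_p)^{\langle p\rangle}$ for every standard graded
algebra $C$ over a field.

Gotzmann's theorems \cite{Go} (see \cite[App.~C]{IK} and \cite[\S4]{HS})
apply to a Hilbert polynomial $\chi$ and to any $p$ at least its Gotzmann
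number. Then $\chi(p+1)=\chi(p)^{\langle p\rangle}$, and over a field,
$\mc I_Z$ is $p$-regular for every $Z$ with polynomial $\chi$. Moreover, for
every $K$, the rule $Z\mapsto(I(Z)_p,I(Z)_{p+1})$ is a bijection from the
flat $Z\subset E_K$ with polynomial $\chi$ onto the pairs $(U,W)$ of direct
summands of $P_p$ and $P_{p+1}$, of coranks $\chi(p)$ and $\chi(p+1)$, with
$P_1U\subset W$.

Let $\chi_1,\dots,\chi_n$ be the polynomials of a flag
$Z_1\supset\dots\supset Z_n$ of nonempty proper closed subschemes of $E$
over some field. Let $\chi_0$ be that of $E$. For $j>n$, set $\chi_j:=0$ and
$Z_j:=\emptyset$. Fix $v\ge1$ at least as large as all the Gotzmann numbers.
For $p<v$, set $\mb t(p):=0$ and $\mb h(p):=\mb b(p)$. For $j\ge0$, set
\[
 \mb h(v+j):=\chi_j(v+j),\qquad \mb t(v+j):=\chi_j(v+j)-\chi_{j+1}(v+j).
\]

Let $X:=\operatorname{Proj}\bigoplus\m^p$ be the blowup of $\bb A^r$ at the
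origin. View $E$ as its exceptional divisor, so that $\mc I_E=\mc O_X(1)$.
Let $Y\subset X_K$ be a closed subscheme supported on $E$. Define its
\emph{layers} $Z_j\subset E_K$ by
\[
 \mc I_E^{j-1}\mc O_Y\big/\mc I_E^{j}\mc O_Y=\mc O_{Z_j}(j-1)
 \qquad\text{for }j\ge1.
\]
Call $Y$ \emph{$E$-flat} if all its layers are flat over $K$.
\end{setup}

\begin{theorem}\label{thFlag}
{\rm(1)} Over any field, every quotient of $P$ of socle type $\mb t$ has
Hilbert function $\mb h$.

{\rm(2)} The scheme $\FP^{\mb h,\mb t}$ represents the functor of $E$-flat
$Y$ whose layers have the Hilbert polynomials $\chi_j$.

{\rm(3)} The scheme $\HP^{\mb h,\mb t}$ is the Hilbert scheme of flags
$Z_1\supset\dots\supset Z_n$ in $E$ with the Hilbert polynomials $\chi_j$.
\end{theorem}

\begin{proof}
\textbf{For (1),} let $\mb h'$ be the Hilbert function of the quotient. The
socle of its associated graded algebra has dimension at least $\mb t(p)$ in
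degree $p$. Dividing by that part of the socle and applying Macaulay's
theorem gives
\[
 \mb h'(p+1)\le\bigl(\mb h'(p)-\mb t(p)\bigr)^{\langle p\rangle}.
\]
The function $\mb h$ satisfies this relation with equality for $p\ge v$, and
$\mb h'(v)\le\mb h(v)$. So $\mb h'(p)\le\mb h(p)$ for $v\le p\le v+n$, and a
strict inequality would persist up to $v+n$. But $v+n$ is the top socle
degree; so $\mb h'(v+n)=\mb t(v+n)=\mb h(v+n)$. Hence equality holds
throughout. Finally, $\mb h'(v)=\mb b(v)$ forces $\mb h'=\mb b$ below $v$.

\textbf{For (2),} take a $K$-point $(I,J)$ of $\FP^{\mb h,\mb t}$, as in
\eqref{se3}. For $j\ge1$, Gotzmann's theorem yields a flat $Z_j$ with
\[
 \inn(J)_{v+j-1}=I(Z_j)_{v+j-1},\qquad \inn(I)_{v+j}=I(Z_j)_{v+j}.
\]
We claim that
\begin{equation}\label{persist}
 \inn(\m^aJ)_{p}=I(Z_j)_{p}\qquad\text{for } a\ge0,\ j\ge1,\ p=v+a+j-1.
\end{equation}
The inclusion $\supset$ holds by regularity. Equality holds for $a=0$, and
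for $a=1$ because $\m J\subset I$. In particular, $I=\m J$.

Assume \eqref{persist} for $a-1$ and $a$. Take
$g=\sum x_ig_i\in\m^{q+1}$ with all $g_i\in\m^aJ\cap\m^p$, where
$p=v+a+j-1$ and $j\ge1$. If $p<q$, the parts of the $g_i$ of degree $p$ form
a linear syzygy. Since $p>v$, the Koszul sequence
\[
 \textstyle\bigwedge^2P_1\otimes I(Z_j)_{p-1}\to P_1\otimes I(Z_j)_p\to
 I(Z_j)_{p+1}\to0
\]
is exact on each fiber by regularity, and so exact. Hence there is an
alternating matrix $(g_{il})$ over $\m^{a-1}J$ with
$g_i-\sum_lx_lg_{il}\in\m^{p+1}$. Replacing the $g_i$ by these differences
raises $p$ and leaves $g$ unchanged. So we may take $p=q$. Then the part of
$g$ of degree $q+1$ lies in $P_1\inn(\m^aJ)_q$, which proves
\eqref{persist} for $a+1$.

Let $Y$ be defined by the graded ideal $\bigoplus_{p\ge v}\m^{p-v}J$. The
ideal $\mc I_E^j$ is defined by $\bigoplus_p\m^{p+j}$. So \eqref{persist}
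says that the layers of $Y$ are the $Z_j$.

Conversely, given $Y$, set $I^{(p)}:=H^0(\mc I_Y(p))\subset\m^p$ for
$p\ge v$. The sheaf $\mc I_Y(p)$ has a filtration with quotients
$\mc I_{Z_j}(p+j-1)$ for $1\le j\le n$ and last term $\mc O_X(p+n)$. None of
these has $H^1$. So $\inn(I^{(p)})_{p+j-1}=I(Z_j)_{p+j-1}$. Thus
$(I,J):=(I^{(v+1)},I^{(v)})$ is a point of $\bb N^{\mb h,\mb h-\mb t}$, and
is compatible with base change. Over a field, $(\inn(I):\m)=\inn(J)$ because
each $I(Z_j)$ is saturated; hence $(I:\m)=J$. So we have a point of
$\FP^{\mb h,\mb t}$.

Composing the two constructions in one order yields an ideal containing $I$
with the same initial forms. In the other order, it yields a subscheme
containing $Y$ with the same layers. So the constructions are inverse.

\textbf{For (3),} note that a homogeneous $I$ is equal to $\inn(I)$, so is
determined by its flag. Conversely, $X$ is the spectrum over $E$ of
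$\bigoplus_{j\ge0}\mc O_E(j)$, and any flag is the flag of layers of the
homogeneous ideal $\bigoplus_{j\ge1}\mc I_{Z_j}(j-1)$.
\end{proof}

\begin{example}
Take $r=3$, $n=2$, $\chi_1(p)=p+2$, $\chi_2=1$, and $v=2$. Then
$\mb t=(0,0,2,4,1)$ and $\mb h=(1,3,6,5,1)$. The scheme $Z_1$ is a line $L$
together with a point $q$, possibly embedded. The scheme $Z_2$ is a point
$q'$, with $q'\in L$ or $q'=q$. So over any field, $\HP^{\mb h,\mb t}$ has
two components, of dimensions $5$ and $4$, and it is singular where they
meet.
\end{example}

\begin{lemma}\label{leLayer}
Let $n\ge2$. Let $\bb M$ be the scheme of pairs $(Z_1,Y')$, where $Y'$ is
$E$-flat with layers $Z_2,\dots,Z_n$, where $Z_1\supset Z_2$ is flat, and
where $Z_j$ has polynomial $\chi_j$. Define $\FP^{\mb h,\mb t}\to\bb M$ by
$Z_1:=Y\cap E$ and $\mc I_{Y'}:=(\mc I_Y:\mc I_E)$. This map is smooth and
surjective over a neighborhood of any point at which either

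{\rm(1)} $Z_1$ is a divisor on $E$, and $Y'$ is finite; or

{\rm(2)} $n=2$, the scheme $Z_1$ is a local complete intersection in $E$
with normal bundle $\mc N$, and $Z_2$ is a curve with
$H^1(\mc N(1)|_{Z_2})=0$.
\end{lemma}

\begin{proof}
The scheme $\bb M$ exists by \eqref{thFlag}(2), applied to
$\chi_2,\dots,\chi_n$. The map is well defined because
$0\to\mc O_{Y'}(1)\to\mc O_Y\to\mc O_{Z_1}\to0$ is exact.

An ideal $\mc I_Y\subset\mc I_{Y'}$ lies over $(Z_1,Y')$ iff
$\mc I_Y\cap\mc I_E=\mc I_E\mc I_{Y'}$ and $\mc I_Y\mc O_E=\mc I_{Z_1}$. So
the $Y$ correspond to the liftings of the inclusion
$\mc I_{Z_1}\to\mc I_{Z_2}$ in the sequence
\[
 0\to\mc S\to\mc I_{Y'}/\mc I_E\mc I_{Y'}\to\mc I_{Z_2}\to0.
\]
Here $\mc S=\ker(\mc O_{Y'}(1)\to\mc I_E\mc O_{Y'})$, which is flat and
commutes with base change.

In (1), the sheaf $\mc I_{Z_1}$ is invertible, and $\mc S$ has finite
support. So the liftings form a torsor under the vector bundle
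$\Hom(\mc I_{Z_1},\mc S)$. In (2), the homogeneous $Y$ gives one lifting,
and $\mc S=\mc O_{Z_2}(1)$. So the liftings form $H^0(\mc N(1)|_{Z_2})$,
which is a vector bundle by cohomology and base change.
\end{proof}

\section{A Thick Point That Cannot Split}

\begin{setup}\label{se5}
Fix an algebraically closed field $\kappa$. Set $\varepsilon:=1$ in
characteristic $2$, and $\varepsilon:=0$ otherwise. Set $R:=\kappa[x,y]$.

Call a linear functional $\phi$ on $R_{\le2e-1}$ \emph{regular} if the
pairing $\phi(fg)$ is nondegenerate on $R_{\le j}$ for all $j<e$. Then for
$j\le e$ and $f\in R_j$, there is a unique $\pi f\in f+R_{<j}$ orthogonal to
$R_{<j}$. The $\Pi_j:=\pi R_j$ are the usual spaces of orthogonal
polynomials; see \cite{DX}. For $j<e$, the form
$\langle f,g\rangle:=\phi(\pi f\,\pi g)$ on $R_j$ is nondegenerate.

Regularity is an open condition, and it can be met. Indeed, in one variable,
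choosing the moments successively gives the monic orthogonal polynomials any
nonzero norms. So by taking a tensor product of two such functionals, we can
make the form on a given $R_m$ any nondegenerate diagonal form in the
monomial basis.

Set
\[
 N(\phi):=\{\,\psi\in(R_{\le2e})^*\mid\psi(\Pi_j\Pi_j)=0
 \text{ for }0\le j\le e\,\}.
\]
This space contains the \emph{translations} $\phi\circ\partial$, where
$\partial\in\kappa\partial_x+\kappa\partial_y$. They form a subspace of
dimension $2$.
\end{setup}

\begin{proposition}\label{prOrth}
For all $e\gg0$ and general $\phi$, we have $\dim N(\phi)\le2+\varepsilon$.
\end{proposition}

\begin{proof}
Let $n_e$ be the least value of $\dim N(\phi)$; it is the general value. It
suffices to prove
\begin{equation}\label{drop}
 n_{m+1}\le\max\{2,\,n_m-2\}+\varepsilon\qquad\text{for }m\ge32.
\end{equation}

\textbf{Step 1: a limiting linear system.} Take a general $\phi$ on
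$R_{\le2m+1}$, and set $N:=N(\phi|R_{\le2m-1})$, so that $\dim N=n_m$. Let
$V$ be the space of functionals on $R_{\le2m+1}$ whose restrictions to
$R_{\le2m}$ lie in $N$. The kernel of $V\to N$ is $R_{2m+1}^*$. For
$\psi\in V$ and $1\le j\le m+1$, define $\Delta_j\colon R_j\to R_{j-1}$ and
$\beta=\beta^\psi\colon R_m\to R_{m+1}$ by
\[
 \langle\Delta_jf,g\rangle=\psi(\pi f\,\pi g),\qquad
 \beta u:=y\Delta(xu)-x\Delta(yu),\qquad\text{where }\Delta:=\Delta_{m+1}.
\]

Fix $\mu\in R_{2m+1}^*$, and replace $\phi$ by $\phi+\tau\mu$ with
$\tau\in\kappa$. The $\Pi_j$ with $j\le m$ do not change. For
$f\in R_{m+1}$, the new orthogonal polynomial is
\begin{equation}\label{vary}
 \pi^\tau f=\pi f-\tau\pi\hat f,\quad\text{where }\hat f\in R_m
 \text{ and }\langle\hat f,u\rangle=\mu(fu)\text{ for all }u\in R_m.
\end{equation}
Take $\psi\in N(\phi+\tau\mu)$. It is determined by its restriction, which
lies in $V$. Since it kills $\Pi_m\Pi_m$, for $f,g\in R_{m+1}$ we get
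\[
 0=\psi(\pi^\tau f\,\pi^\tau g)
  =\psi(\pi f\,\pi g)-\tau\mu(g\Delta f+f\Delta g).
\]
Take $(f,g)=(xu,yw)$ and $(yu,xw)$ with $u,w\in R_m$, and subtract:
\[
 \psi\bigl(\pi(xu)\pi(yw)-\pi(yu)\pi(xw)\bigr)=\tau\mu(w\beta u-u\beta w).
\]
The argument on the left has degree at most $2m+1$, so this is a linear
system on $V$. Divide it by $\tau$, and specialize $1/\tau$ to $0$. By
semicontinuity,
\begin{equation}\label{limit}
 n_{m+1}\le\dim V_\mu,\quad\text{where }
 V_\mu:=\{\,\psi\in V\mid\mu(w\beta u-u\beta w)=0\text{ for all }u,w\,\}.
\end{equation}

\textbf{Step 2: general points.} For $a=(a_1,a_2)\in\kappa^2$, let $\ev_a$
be evaluation at $a$. For a finite set $T$, let $\Ev(T)$ be the span of the
$\ev_a$ with $a\in T$, in $R_m^*$ or in $R_{2m+1}^*$ according to context.
Define $k_a\in R_m$ by $\langle k_a,u\rangle=u(a)$. Set
\[
 \ell_a:=a_2x-a_1y,\qquad f_a:=\ell_ak_a,\qquad
 \beta_a^\psi(u):=(\beta u)(a)=\Delta(\ell_au)(a).
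\]
Note that $f_a(b)=-f_b(a)$. For $\gamma\in R^*_{2m+1}$, we have
$\beta_a^\gamma(u)=\gamma(f_au)$. So $\gamma\in\Ev(T)$ implies
$\beta_a^\gamma\in\Ev(T)$ for every $a$.

For six general points $a$, we claim that $\sum f_aR_{m-18}=R_{2m-17}$. The
condition is open in the points and in the inverse matrix of
$\langle\ ,\ \rangle$. So by \eqref{se5}, we may test it on any diagonal
matrix, even a singular one. Set $c:=\lfloor m/2\rfloor$, $y=1$, and
$a=(s,1)$, and take
\[
 f_a=(x-s)(1+s^cx^c+s^mx^m).
\]
Six general such polynomials span
$\langle1,x,x^c,x^{c+1},x^m,x^{m+1}\rangle$. As $c\ge16$ and $m-c\ge16$, the
claim follows.

Fix a general set $\Sigma$ of $2m+20$ points. All sets $T$ below lie in
$\Sigma$. We have $f_a(b)\ne0$ for distinct $a,b\in\Sigma$. Moreover:

\smallskip
\noindent$(*)$\enspace\emph{If $|T|\le18$ and $\gamma\in R_{2m+1}^*$, and if
$\beta_a^\gamma\in\Ev(T)$ for six points $a\in\Sigma$, then
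$\gamma\in\Ev(T)$.}
\smallskip

\noindent Indeed, set $\ell_T:=\prod_{b\in T}\ell_b$. Then $\gamma$ kills
each $f_a\ell_TR_{m-|T|}$. So by the claim, it kills $\ell_TR_{2m+1-|T|}$.

For $T'\subset T$, let $U(T',T)\subset N$ consist of the restrictions of
those $\psi\in V$ with $\beta_a^\psi\in\Ev(T)$ for all $a\in T'$. As
$\Sigma$ is general, its dimension depends only on $|T'|$ and $|T|$; call it
$d(|T'|,|T|)$.

\textbf{Step 3: $n_{m+1}\le d(8,8)+\varepsilon$.} Take $|T|=8$ and
$\mu:=\sum_{a\in T}\ev_a$. Then $\psi\in V_\mu$ iff
\[
 \textstyle\sum_{a\in T}\beta_a^\psi\wedge\ev_a=0
 \quad\text{in }\bigwedge^2R_m^*.
\]
The $\ev_a$ are independent, so this equation puts every $\beta_a^\psi$ with
$a\in T$ in $\Ev(T)$. Hence $V_\mu$ maps into $U(T,T)$. An element $\gamma$
of the kernel is, by $(*)$, of the form $\sum_{b\in T}\gamma_b\ev_b$. Then
$\beta_a^\gamma=\sum_b\gamma_bf_a(b)\ev_b$, and the equation becomes
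$\gamma_a+\gamma_b=0$ for all $a\ne b$. So the kernel has dimension
$\varepsilon$. Now apply \eqref{limit}.

\textbf{Step 4: only translations lie in every $U(T',T)$ with $|T'|=7$ and
$|T|=9$.} Take an element of all these spaces. For each pair, choose an
extension $\psi_{T',T}\in V$ as in the definition of $U(T',T)$. For any two
pairs,
\begin{equation}\label{glue}
 \psi_{T_1',T_1}-\psi_{T_2',T_2}\in\Ev(T_1\cup T_2).
\end{equation}
Indeed, if $|T_1'\cap T_2'|\ge6$, use $(*)$. In general, join the two by a
chain of pairs inside $T_1\cup T_2$, changing one point of $T'$ at a time.

Take $T_1$ and $T_2$ disjoint. By \eqref{glue}, there is an extension $\psi$
with $\psi-\psi_{T_i',T_i}\in\Ev(T_i)$ for $i=1,2$. Let
$a\in\Sigma-(T_1\cup T_2)$. Choose a pair with
$a\in T'\subset T\subset T_i\cup\{a\}$. Then \eqref{glue} puts
$\psi-\psi_{T',T}$ in $\Ev(T_i\cup\{a\})$, and so
$\beta_a^\psi\in\Ev(T_i\cup\{a\})$. This holds for both $i$, and $19$
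evaluations are independent on $R_m$. Hence $\beta_a^\psi\in\kappa\ev_a$.

So each form $w\beta u-u\beta w$ vanishes at $2m+2$ points, and is zero.
Taking $u=x^m$ and $w=y^m$ shows that $x^m$ divides $\beta x^m$. Hence
$\beta$ is multiplication by a linear form. Now, the translation
$\phi\circ\partial$ has $\Delta=\partial$, and so
$\beta u=(y\,\partial x-x\,\partial y)u$. Subtracting a translation, we may
therefore assume $\beta=0$. We must show $\psi=0$.

We have $\Delta(\ell_au)(a)=0$ for all $a$ and $u$. So if $f\in R_{m+1}$ is
square free, then $\Delta f$ vanishes at its $m+1$ zeros. Hence
$\Delta_{m+1}=0$.

Suppose $\Delta_{j+1}=0$ with $1\le j\le m$. Take $f,g\in R_j$ and
$0\ne\ell\in R_1$. By orthogonality,
$\ell\,\pi f=u_{j+1}+u_j+u_{j-1}$ with $u_i\in\Pi_i$. So
\[
 \psi(\ell\,\pi f\,\pi g)=\psi(u_{j-1}\,\pi g)=\phi(u_{j-1}\,\pi\Delta_jg)
 =\phi(\ell\,\pi f\,\pi\Delta_jg)=\langle f,\ell\Delta_jg\rangle.
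\]
The left side is symmetric in $f$ and $g$. So $\ell\Delta_j$ is
self-adjoint, and its image is $(\ker\Delta_j)^\perp$, whatever $\ell$ is. A
form divisible by every $\ell$ is zero; so $\Delta_j=0$. By descending
induction, $\psi$ kills $\Pi_{j+1}\Pi_j$ as well as $\Pi_j\Pi_j$ for all
$j\le m$. These spaces span $R_{\le2m+1}$, and so $\psi=0$.

\textbf{Step 5: $d(8,8)\le\max\{2,\,n_m-2\}$.} We may assume $n_m>2$. Then
$d(7,9)<n_m$ by Step 4. If $|T'|=7$ and $T=T'\cup\{b,b'\}$, then $U(T',T)$
contains $U(T'',T'')$ both for $T''=T'\cup\{b\}$ and for
$T''=T'\cup\{b'\}$. So either $d(8,8)<d(7,9)$, or all these inclusions are
equalities. In the second case, all the spaces coincide, and Step 4 gives
$d(8,8)\le2$.

Steps 3 and 5 together yield \eqref{drop}.
\end{proof}

\begin{corollary}\label{coPoint}
Let $e\gg0$, let $f_0\in R_e$ and $\ell_0\in R_1$ be nonzero, and let $\phi$
be general. Identify $\kappa[x,y,z]_d$ with $R_{\le d}$ by setting $z=1$.
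Let $Q=\kappa[x,y,z]/I$ be the graded Gorenstein algebra dual to $\phi$. Let
$\bb G$ be the scheme $\FP$ of quotients of $\bb Z[x,y,z]$ with the Hilbert
function of $Q$. Form layers with respect to $E:z=0$.

{\rm(1)} Near $Q$, the scheme $\bb G$ is smooth over $\bb Z$, and its
universal family is $E$-flat, with first layer defined by $(x,y)^e$.

{\rm(2)} Define $\delta\colon R_e\to R_{e-1}$ by
$\delta f:=(\partial_z\pi f)|_{z=0}$. Then $\ell_0$ does not divide
$\delta f_0$.

{\rm(3)} Every $E$-flat first-order deformation $\xi\in\Hom(I,Q)$ is the sum
of a tangent vector to $\bb G$ and a linear combination of
$\partial_x,\partial_y,\partial_z$.
\end{corollary}

\begin{proof}
Regularity means that, for $j<e$, we have $I_j=0$, and
$z^{2e-1-2j}\colon Q_j\to Q_{2e-1-j}$ is bijective. Also
$z^{2e-2j}\Pi_j\subset I$ for $j\le e$.

\textbf{For (1),} note that $Q$ is compressed of permissible socle type. So
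$\bb G$ is smooth at $Q$ by \eqref{thChart}(1) and \eqref{coPerm}(1). The
universal ideal lies in $(x,y,z)^e$. Near $Q$, its initial forms of degree
$e$ map onto the binary forms when $z=0$, as $\Pi_e$ does. So the first
layer is as stated.

Let $\mc Q$ be the universal quotient. Fix $1\le i<2e$, and set
$c:=\lfloor(2e-1-i)/2\rfloor$. Then $z^i\colon Q_j\to Q_{j+i}$ is injective
for $j\le c$, and surjective for $j>c$. So near $Q$, the sheaf
$\mc Q/z^i\mc Q$ is the cokernel of
\[
 z^i\colon\mc Q/\m^{c+1}\mc Q\to\mc Q/\m^{c+1+i}\mc Q.
\]
This map of vector bundles is injective on fibers, so its cokernel is flat.
Hence so are all the layers.

\textbf{For (2),} note that $\delta f_0$ is the part of $\pi f_0$ of degree
$e-1$ in $x,y$. By \eqref{vary}, changing $\phi$ on $R_{2e-1}$ changes it by
an arbitrary element of $R_{e-1}$.

\textbf{For (3),} take $f,g\in(I:z^i)$. The cokernel of $z^i$ on the
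deformation is flat, so $f$ lifts to an element killed by $z^i$. Hence
$\xi(z^if)\in z^iQ$, and so $\xi(z^ifg)=0$. Thus $\xi$ kills the homogeneous
ideal $\sum_{i\ge0}z^i(I:z^i)^2$, and so does each homogeneous component
$\xi_d$ of $\xi$. In degree $2e$, this ideal contains every $\Pi_j\Pi_j$. So
it contains all forms of degree $2e+1$, since
$\sum_{j\le e}\Pi_j\Pi_jR_{\le1}=R_{\le2e+1}$.

For $d\ge1$, the component $\xi_{-d}$ is determined by the functional
$\phi\circ\xi_{-d}$ on forms of degree $2e-1+d$, because $Q$ is Gorenstein
and $\phi(g\,\xi_{-d}f)=\phi(\xi_{-d}(fg))$. Hence $\xi_{-d}=0$ for $d\ge2$,
and $\phi\circ\xi_{-1}\in N(\phi)$.

In characteristic $2$, also $\phi\circ\partial_z\in N(\phi)$, since
$\partial_z$ commutes with $z^{2e-2j}$. It is not a translation: by (2),
$x$ does not divide $\delta(x^e)$, whereas $x$ divides $\partial(x^e)$. So
in every characteristic, \eqref{prOrth} shows that $\xi_{-1}$ is a
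combination of $\partial_x,\partial_y,\partial_z$. Finally,
$\Hom(I,Q)_{\ge0}$ is the tangent space to $\bb G$ by \cite[(10.15)]{KK}.
\end{proof}

\section{Murphy's Law}

\begin{setup}\label{se6}
An \emph{incidence scheme} $\bb I$ parameterizes distinct marked points and
distinct marked lines in $\bb P^2_{\bb Z}$, with each point required either
to lie on, or to avoid, each line. Any two marked lines must share a marked
point, and each marked line must contain at least three. Lee and Vakil
\cite[Thm.~1.3]{LV} proved that these schemes satisfy Murphy's law. (They
fix four of the points; freeing them multiplies the scheme by
$\mathrm{PGL}_3$.) The singularity type does not change if we forget a point
lying on no line, or mark a general point of a line.

Fix $\bb I$, and a point of it over an algebraically closed field $\kappa$.
Assume every marked point lies on a marked line, and apply a general
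projective transformation. Then the points are $p=(u_p,w_p)\in\bb A^2$, with
the $u_p$ distinct and the $w_p$ distinct. The lines are
$l_i=y-\alpha_ix-\beta_i$ for $1\le i\le N$, with $\alpha_i\ne0$. Near our
point, $\bb I$ is defined by the equations $l_i(p)=0$ for the incident
pairs.

To prove \eqref{main}(3), it suffices by \eqref{thFlag}(1) to realize this
singularity type using an $(\mb h,\mb t)$ from \eqref{se4}. We test
smoothness on small extensions of Artinian local rings with residue field
$\kappa$; they need not contain a field.
\end{setup}

\begin{theorem}\label{th3}
For $r=3$, the schemes $\FP^{\mb h,\mb t}$ of \eqref{se4} satisfy Murphy's
law.
\end{theorem}

\begin{proof}
Fix $e\ge2$, invertible in $\kappa$, such that \eqref{coPoint} applies to
all integers from $e$ on. Mark more than $eN$ further general points on each
line. Let $n_p$ be the number of lines through $p$, and $\m_p$ the ideal of
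$p$ in the plane. Set
\[
 e_p:=en_p,\qquad\lambda:=\prod_il_i,\qquad\lambda_p:=\prod_{l_i\ni p}l_i.
\]
Use the chart $\bb A^3$ of $X$ with coordinates $x=x_1/x_3$, $y=x_2/x_3$,
and $z=x_3$; in it, $E$ is $z=0$. For each $p$, apply \eqref{coPoint} in
coordinates centered at $p$, with $e_p$ for $e$, with $f_0:=\lambda_p^e$,
and with $\ell_0$ a line through $p$. Obtain $Q_p$, $\bb G_p$, and
$\delta_p$.

Near the given point, define a map
\[
 \textstyle\Theta\colon\bb I\times\prod_p\bb G_p\to\bb M,
\]
with $\bb M$ as in \eqref{leLayer}, as follows. Let $Z_1$ be the projective
curve $\lambda^e=0$. Let $Y'$ be the union of the thick points given by the
$\bb G_p$, each translated along $E$ to $p$. By \eqref{coPoint}(1), the
scheme $Y'$ is $E$-flat, and its first layer $Z_2$ is defined by the
$\m_p^{e_p}$; so $Z_2\subset Z_1$. The $\bb G_p$ are smooth over $\bb Z$,
and \eqref{leLayer}(1) applies. So it suffices to prove that $\Theta$ is
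smooth at our point.

Let $K\to\bar K$ be a small extension with kernel $\kappa\epsilon$. Take a
$\bar K$-point of the source, and a lifting $(Z_1,Y')\in\bb M(K)$ of its
image. Lift the points of the $\bb G_p$ to $K$. Lift the $p$ and the $l_i$
too, ignoring the incidences; say $l_i(p)=\epsilon c_{ip}$ for the incident
pairs.

The lifted thick points form an $E$-flat scheme that agrees with $Y'$ over
$\bar K$. The functor of $E$-flat schemes is representable, so the two
differ by an $E$-flat first-order deformation. By \eqref{coPoint}(3), we can
adjust our liftings so that the difference at $p$ is $\eta_p\partial_z$ with
$\eta_p\in\kappa$. Then $Z_2$ is defined at $p$ by the elements
$f+\epsilon\eta_p\delta_pf$, where $f$ runs through the monomials of degree
$e_p$ centered at $p$.

The curve $Z_1$ has an equation $\lambda^e+\epsilon\theta$, with
$\theta\in\kappa[x,y]$ of degree at most $eN$. Since
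$l_i-\epsilon c_{ip}\in\m_p$, the inclusion $Z_2\subset Z_1$ says that, over
$\kappa$,
\begin{equation}\label{cond}
 \theta+e\lambda^{e-1}\sum_{l_i\ni p}c_{ip}\,\lambda/l_i
 \equiv\eta_p\,s_p\,\delta_p(\lambda_p^e)\pmod{\m_p^{e_p}},
\end{equation}
where $s_p:=(\lambda/\lambda_p)(p)^e\ne0$.

By \eqref{cond}, $\theta\in\m_p^{e_p-1}$. So $\theta$ has multiplicity at
least $e-1$ at more than $eN$ points of each line. Hence
$\theta=e\lambda^{e-1}g$ with $\deg g\le N$. The left side of \eqref{cond}
is now divisible by each line through $p$, and so is its part of degree
$e_p-1$. So \eqref{coPoint}(2) gives $\eta_p=0$. Cancelling
$e\lambda^{e-1}$ leaves
\begin{equation}\label{cond2}
 g+\sum_{l_i\ni p}c_{ip}\,\lambda/l_i\in\m_p^{n_p}.
\end{equation}

In particular, $g\in\m_p^{n_p-1}$. Every point of intersection is marked. So
on the line $l_i=0$, the polynomial $\lambda/l_i$ divides $g$, with a
quotient $g_i\in\kappa[x]$ of degree at most $1$. Then
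$g-\sum g_i\lambda/l_i$ vanishes on all the lines, so is a constant multiple
of $\lambda$. Replace $l_i$ by $l_i+\epsilon g_i$, and rescale the equation
of $Z_1$. Then $\theta=0$.

Now \eqref{cond2} reads $\sum c_{ip}\lambda_p/l_i=0$. Restricting it to each
line through $p$ gives $c_{ip}=0$. So our liftings satisfy the incidences,
and they map to $(Z_1,Y')$. Hence $\Theta$ is smooth.
\end{proof}

\begin{theorem}
For each $r\ge4$, the schemes $\HP^{\mb h,\mb t}$ of \eqref{se4} with $n=2$
satisfy Murphy's law, and so do the schemes $\FP^{\mb h,\mb t}$.
\end{theorem}

\begin{proof}
Fix a basis $e_1,\dots,e_r$ of $\kappa^r$, and general scalars
$c_1,\dots,c_N$. Form these lines in $\bb P^{r-1}$:
\begin{gather*}
 M_\infty:=\langle e_1,e_3\rangle,\qquad
 M_p:=\langle u_pe_1+e_2,\ w_pe_3+e_4\rangle,\\
 L:=\langle e_1,e_2\rangle,\quad L':=\langle e_3,e_4\rangle,\quad
 L_i:=\langle e_1+c_i\alpha_ie_3,\ e_2+c_i(\beta_ie_3+e_4)\rangle.
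\end{gather*}
The lines in the first row are pairwise disjoint; let $Z_2$ be their union.
So are those in the second; let $Z'$ be their union. Both $L$ and $L'$ meet
every line in the first row, and every $L_i$ meets $M_\infty$. The
determinant of the four vectors spanning $L_i$ and $M_p$ is
$\pm c_il_i(p)$. The curve $Z_1:=Z_2\cup Z'$ is nodal.

Let $\bb L$ parameterize labeled lines with this pattern. That is, the sum
of the two subbundles of rank $2$ is to be a subbundle of rank $3$ for a
pair that meets, and of rank $4$ otherwise. Let $\bb L^+$ parameterize, in
addition, a basis in which $L$, $L'$, and $M_\infty$ are as displayed. Then
$\bb L^+\to\bb L$ is smooth.

In a family in $\bb L^+$, each $M_p$ is spanned by its intersections with
$L$ and $L'$. Each $L_i$ meets $M_\infty$ and some $M_p$, so lies in
$\langle e_1,\dots,e_4\rangle$. Hence, near our point, all the lines have
the displayed form, for unique parameters subject only to the equations
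$l_i(p)=0$. So there $\bb L^+$ is isomorphic to
$\mathrm{GL}_r\times\bb G_m^N\times\bb I$.

Since $Z_2\cap Z'$ is flat over $\bb L$, so is $Z_1$. Thus $\bb L$ maps to
the Hilbert scheme of flags $Z_1\supset Z_2$. This map is \'etale at our
point. Indeed, take a deformation of the flag over an Artinian local ring
$K$. In suitable formal coordinates at a node, $Z_1$ is a plane curve
$\xi\zeta=c$ with $c\in K$, and $Z_2$ is a graph $\zeta=f(\xi)$. So
$\xi f(\xi)=c$, which forces $c=0$ and $f=0$. Hence
$(\mc I_{Z_1}:\mc I_{Z_2})$ defines a flat deformation of $Z'$, meeting
$Z_2$ in a section at each node. A flat deformation of disjoint lines
consists of disjoint lines. So the flag comes from a unique deformation in
$\bb L$.

Now \eqref{thFlag}(3) gives the assertion for $\HP^{\mb h,\mb t}$. On each
line of $Z_2$, its own normal bundle $\mc O(1)^{r-2}$ maps to the normal
bundle $\mc N$ of $Z_1$ with cokernel of finite length. So
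$H^1(\mc N(1)|_{Z_2})=0$, and \eqref{leLayer}(2) gives the assertion for
$\FP^{\mb h,\mb t}$.
\end{proof}

\end{document}
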